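# A sharp consistency estimate for Kac's model, uniformly in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the rate at which Kac's system of $N$ hard spheres approaches the spatially homogeneous Boltzmann equation, in a weighted Wasserstein distance. For $d\ge3$ and initial data with a bounded moment of order $p>2$, the rate is $N^{-\beta}$, where $\beta=\min\{1/d,(p-2)/(p+d)\}$. The estimate is uniform in time and Lipschitz in the initial data, and $\beta$ is best possible for every $p$. For $p=2$ consistency fails near time zero, but holds at a polynomial rate from any positive time onwards. The proofs rest on a contraction estimate for the Boltzmann flow which needs no moment beyond the energy.

## 1. Kac process

Kac's model [7] follows the velocities of $N$ particles in $\mathbb R^d$, $d\ge2$, through random binary collisions. The number $N$ is a parameter of the model, and Norris [13] estimated how much the evolution can depend on it. We work in his setting and determine the order of this dependence.

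A collision with direction of separation $\sigma\in S^{d-1}$ replaces $v,v_*$ by
$$v'=\tfrac12(v+v_*)+\tfrac12|v-v_*|\sigma,\qquad v_*'=\tfrac12(v+v_*)-\tfrac12|v-v_*|\sigma .$$
Write $u=(v-v_*)/|v-v_*|$. The collision kernel gives a probability measure $B(u,\cdot)$ on $S^{d-1}\setminus\{\pm u\}$ for each unit vector $u$. We assume throughout that, for $\lambda\ge0$ and orthogonal $O$,
$$B(\lambda u,\cdot)=\lambda B(u,\cdot),\qquad B(Ou,\cdot)=B(u,\cdot)\circ O^{-1},\qquad \|B(v,\cdot)-B(\tilde v,\cdot)\|\le\kappa|v-\tilde v|, \tag{1.1}$$
where $\|\cdot\|$ is total variation. These are the hypotheses of [13], and they cover hard spheres in every dimension. They imply that $B(u,d\sigma)=b(u\cdot\sigma)\,d\sigma$ for some function $b$; see the Appendix. Put
$$\Delta f=f(v')+f(v_*')-f(v)-f(v_*),\qquad \Gamma f(v,v_*)=\int\Delta f\,B(v-v_*,d\sigma),$$
and $\langle f,Q(\mu,\nu)\rangle=\int\Gamma f\,d\mu\,d\nu$. The function $\Gamma f$ is symmetric.

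Let $\mathcal S$ be the set of probability measures with $\langle v,\mu\rangle=0$ and $\langle|v|^2,\mu\rangle=1$. Let $\mathcal S_N$ consist of those which are empirical measures of $N$ points. In the Kac process $(\mu^N_t)_{t\ge0}$ on $\mathcal S_N$, collisions occur at rate $N\mu^N_{t-}(dv)\mu^N_{t-}(dv_*)B(v-v_*,d\sigma)\,dt$. Initial states are nonrandom unless we say otherwise. Set
$$w=w(v)=(1+|v|^2)^{1/2},\qquad w_*=w(v_*),\qquad m_q(\mu)=\langle w^q,\mu\rangle .$$
The distance $W(\mu,\nu)\le4$ is the supremum of $\langle f,\mu-\nu\rangle$ over all $f$ such that $f/w^2$ is bounded by $1$ and $1$-Lipschitz.

By Lu and Mouhot [9, Theorem 1.5], for each $\mu\in\mathcal S$ the Boltzmann equation $\partial_t\mu_t=Q(\mu_t,\mu_t)$ has a unique solution $\phi_t\mu$ in $\mathcal S$ starting from $\mu$. It is continuous in $t\ge0$ for the norm $\langle w^2,|\cdot|\rangle$, and
$$m_q(\phi_t\mu)\le C_q(1+t^{2-q}),\qquad q\ge2. \tag{1.2}$$
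Define
$$\beta=\beta(p)=\min\Big\{\frac1d,\frac{p-2}{p+d}\Big\},\qquad p_*=\frac{3d}{d-1},\qquad n=\begin{cases}N,&d\ge3,\\ N/\log N,&d=2.\end{cases}$$
Thus $\beta=1/d$ exactly when $p\ge p_*$. Here is the main result.

**Theorem 1.1.** *Let $p\in(2,\infty)$. There are constants $c(B,d)>0$ and $C(B,d,p)<\infty$ such that, for every Kac process with $\langle|v|^p,\mu_0^N\rangle\le\lambda$, every $\mu_0\in\mathcal S$ and every $T\ge0$,*
$$\mathbb E\sup_{T\le t\le T+1}W(\mu^N_t,\phi_t\mu_0)\le C\Big\{e^{-cT}\big(W(\mu_0^N,\mu_0)+\lambda n^{-\beta}\big)+n^{-1/d}\Big\}. \tag{1.3}$$
*For each $k\in\mathbb N$ there is also a constant $C_k(B,d)<\infty$ such that*
$$\mathbb E\sup_{t\le T}W(\mu^N_t,\phi_t\mu_0)\le C\big(W(\mu_0^N,\mu_0)+\lambda n^{-\beta}\big)+C_kT^{1/k}n^{-1/d}. \tag{1.4}$$
*Both estimates remain true if $\mu_0$ and $\phi_t\mu_0$ are replaced by $\mu_0^{N'}$ and $\mu_t^{N'}$, for any Kac process with $N'\ge N$ and $\langle|v|^p,\mu_0^{N'}\rangle\le\lambda$, whatever the joint law.*

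Norris obtained the rate $N^{-1/d}$ on bounded time intervals for $p>8$, and asked whether some condition beyond $p>2$ is necessary. The next result shows that it is. For $d\ge3$ the exact condition is $p\ge p_*$, which reads $p\ge9/2$ in three dimensions.

**Theorem 1.2.** *Let $p\in[2,\infty)$. There are constants $c>0$ and $\lambda<\infty$ such that, for all large $N$, we can find $t\in(0,1]$ and $\mu_0^N\in\mathcal S_N$ with $\langle|v|^p,\mu^N_0\rangle\le\lambda$ and*
$$W(\nu,\phi_t\mu_0^N)\ge cN^{-\beta}\qquad\text{for all }\nu\in\mathcal S_N .$$

The same obstruction applies to two Kac processes. Start the second from $\mu_0^N\in\mathcal S_{N'}$, with $N'$ a large multiple of $N$. By Theorem 1.1 it is arbitrarily close to $\phi_t\mu_0^N$ in probability.

Since $\beta(2)=0$, the consistency estimate of [13] is false for $p=2$, a case left open there. However, it fails only at small times.

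**Theorem 1.3.** *There is an $\alpha(B,d)>0$ with the following property. For each $\tau\in(0,1]$, estimate (1.3) holds for all $T\ge\tau$ and all $\mu_0^N\in\mathcal S_N$, with $\lambda n^{-\beta}$ replaced by $C(B,d,\tau)N^{-\alpha}$. The same is true of its version for two Kac processes.*

Theorems 1.1 and 1.3 depend on the following property of the limit equation.

**Theorem 1.4.** *There are constants $c(B,d)>0$ and $C(B,d)<\infty$ such that*
$$W(\phi_t\mu,\phi_t\nu)\le Ce^{-ct}\,W(\mu,\nu)\qquad\text{for all }\mu,\nu\in\mathcal S\text{ and }t\ge0.$$

We do not identify the best exponent $\alpha$ in Theorem 1.3. For $d=2$ our upper and lower bounds differ by a power of $\log N$. The long-time constants come from a compactness argument and are not explicit.

Section 2 contains moment estimates. In Section 3 we show that the linearized equation damps the slope of a test function at high velocities, which is the key to the rest. Theorems 1.4, 1.1, 1.2 and 1.3 are proved, in that order, in Sections 4 to 7. Section 8 discusses earlier work, and an appendix treats the smoothing effect of two collisions. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on $N$.

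## 2. Moment estimates for the Kac process

The Povzner inequality of [13, Section 3], together with $|w-w_*|\le|v-v_*|\le w+w_*$, gives for $q>2$
$$\Gamma w^q\le-c(w^{q+1}+w_*^{q+1})+C(w^qw_*+ww_*^q). \tag{2.1}$$
Hence
$$\langle w^q,Q(\mu,\mu)\rangle\le-c\,m_{q+1}(\mu)+C\,m_q(\mu),\qquad\mu\in\mathcal S. \tag{2.2}$$
Moments of $\phi_t\mu$ which are finite initially remain locally bounded [13, Theorem 10.1]. By [13, Proposition 3.1], for $2\le p\le q$,
$$\mathbb E\,m_q(\mu_t^N)\le C(1+t^{p-q})\,\mathbb E\,m_p(\mu_0^N). \tag{2.3}$$

Call the *level* of a collision the least power of two, $R$, with $R^2\ge w^2+w_*^2$. The four velocities involved lie in the ball of radius $R$, and $R\le C\sqrt N$. Fix $p>2$ and $k\in\mathbb N$, and set
$$\theta=\frac1{4k},\qquad h(x)=x^{-\theta}(1+x)^3,\qquad J=\frac1N\sum h(sR)^2R^p .$$
The sum is over collisions at times $s\le1$, and $R$ is the level of the collision. Note that $h(x)\ge1\vee x$. Write $\bar J$ for the compensator of this sum at time $1$, and $\|\cdot\|_k$ for the norm in $L^k(\mathbb P)$. The standard inequality for compensators gives $\|\bar J\|_k\le k\|J\|_k$.

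**Proposition 2.1.** *For possibly random initial data,*
$$\mathbb EJ\le C\,\mathbb E\,m_p(\mu_0^N),\qquad \mathbb EJ^k\le C\,\mathbb E\,m_{k(p+7)}(\mu_0^N).$$

*Proof.* Write $\bar\mu_s=\mathbb E\mu^N_s$. Then
$$\mathbb EJ=\mathbb E\bar J\le C\int_0^1\big\langle\{(sw)^{-1/2}1_{sw\le1}+1+(sw)^6\}w^{p+1},\bar\mu_s\big\rangle ds .$$
Put $I_j=\int_0^2s^jm_{p+1+j}(\bar\mu_s)\,ds$. Apply (2.2) with $q=p+j$, multiply by $s^j$ and integrate. With (2.3), this gives $I_0\le Cm_p(\bar\mu_0)$ and $I_j\le CI_{j-1}$ for $j\ge1$. The last two terms in braces are thus dealt with.

A particle of velocity $v$ is hit at rate at most $3w$, so $\bar\mu_{s'}\ge e^{-3(s'-s)w}\bar\mu_s$ for $s'\ge s$. Hence, on the shell $2^i\le w<2^{i+1}$ and for $s\le2^{-i}$,
$$\bar\mu_s\le C2^i\int_{2^{-i}}^{2^{1-i}}\bar\mu_{s'}\,ds'.$$
On this shell $\int_0^{2^{-i}}(sw)^{-1/2}ds\le C2^{-i}$. Summing over $i\ge0$ bounds the first term by $CI_0$.

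For the second claim, the Burkholder–Rosenthal inequality bounds $\mathbb EJ^k$ by a multiple of $\mathbb E\bar J^k$ plus the expected sum of the $k$th powers of the summands of $J$. We have $h(sR)^2\le Cs^{-2\theta}R^6$ and $2\theta k=1/2$. So both terms are at most $C\sup_{s\le1}\mathbb E\,m_{k(p+7)}(\mu^N_s)$, and (2.3) applies. ∎

## 3. Linearized equation and representation formula

For $\rho\in\mathcal S$ write
$$L_\rho f(v)=2\int\Gamma f(v,v_*)\rho(dv_*)=K_\rho f(v)-a_\rho(v)f(v),\qquad a_\rho(v)=2\int|v-v_*|\rho(dv_*).$$
Let $\bar K_\rho$ be the positive kernel obtained from $K_\rho$ by changing $-f(v_*)$ to $+f(v_*)$. Define
$$Df(v)=\limsup_{y\to v}\frac{|f(y)-f(v)|}{|y-v|},\qquad[f]_q=\sup_v\frac{|f|+Df}{w^q}.$$
Then $W(\mu,\nu)$ is comparable to the supremum of $\langle f,\mu-\nu\rangle$ over $[f]_2\le1$.

An *environment* is a measurable family $(\rho_s)$ in $\mathcal S$, indexed by a compact interval, on which every moment is bounded. We write $L_s,K_s,a_s$ for the associated objects, and $A_{st}=\int_s^ta_r\,dr$.

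Norris [13, Propositions 4.1, 4.3 and 6.1] constructs operators $E_{st}$, with $E_{rs}E_{st}=E_{rt}$, such that $f_s=E_{st}f$ solves
$$-\partial_sf_s=L_sf_s,\qquad f_t=f .$$
If $[f]_q<\infty$ with $q\ge2$, then $|f_s|/w^q$ and $[f_s]_{q+1}$ are bounded uniformly in $s$. If $q=2$, so is $[f_s]_2$. For two environments he proves
$$[E^1_{st}f-E^2_{st}f]_3\le C[f]_2\exp\Big\{C\int_s^tm_4(\rho_r^1+\rho_r^2)\,dr\Big\}\int_s^t\langle w^3,|\rho^1_r-\rho^2_r|\rangle\,dr. \tag{3.1}$$

Let $\mu_s$ be a solution of the Boltzmann equation, and let $\nu_s$ be either another solution or a Kac process. Suppose that $\rho_s=(\mu_s+\nu_s)/2$ is an environment. Set $M_t=\nu_t-\nu_0-\int_0^tQ(\nu_s,\nu_s)\,ds$, which vanishes in the first case. The product rule gives, path by path, the representation formula of [13]:
$$\langle f,\nu_t-\mu_t\rangle=\langle f_s,\nu_s-\mu_s\rangle+\int_s^t\langle f_r,dM_r\rangle. \tag{3.2}$$

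The known bound for $[f_s]_2$ is exponential in $\int m_3(\rho_r)\,dr$, and this integral can diverge at time zero. The first proposition avoids it.

**Proposition 3.1.** *There is an $\varepsilon(B,d)\in(0,1)$ with the following property. Let $(\rho_s)$ be an environment on $[s_0,t]\subseteq[0,1]$ with $m_3(\rho_s)\le A/s$. Set*
$$\Psi_s=w^2(1+(t-s)w)^{-\varepsilon},\qquad\omega_s=\langle w\Psi_s,\rho_s\rangle .$$
*Let $[f]_2\le1$ and $F_s=f_s-f_s(0)$. Then, for a constant $C(B,d,A)$,*
$$|F_s|\le Cw^2,\qquad DF_s\le C\Psi_s,\qquad D(L_sf_s)\le C(w\Psi_s+\omega_s).$$
*Moreover $\omega_s\le C(t-s)^{-\varepsilon}s^{\varepsilon-1}$, so that $\int_{s_0}^t\omega_s\,ds\le C$.*

**Proposition 3.2.** *We have $[E_{s,s+1}f]_2\le C[f]_3$, where $C$ depends only on $B$, $d$ and a bound for $m_4(\rho_r)$ on $[s,s+1]$.*

Both are proved by comparison. Given kernels $0\le K'_s\le\bar K_s$ and functions $S_s\ge0$, call $g\ge0$ a *subsolution for $(K',S)$* if it has polynomial growth, uniformly in time, and
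$$g_s\le e^{-A_{st}}g_t+\int_s^te^{-A_{sr}}(K'_rg_r+S_r)\,dr .$$

**Lemma 3.3.** *Let $g$ be a subsolution for $(K',S)$. Let $\Phi\ge0$ be absolutely continuous in time, with $\Phi_t\ge g_t$ and $-\partial_s\Phi\ge(K'-a)\Phi+S$. Then $g\le\Phi$.*

*Proof.* The function $z=(g-\Phi)^+$ satisfies $z_s\le\int_s^te^{-A_{sr}}\bar K_rz_r\,dr$. Choose $q>2$ so that $g/w^q$ is bounded. By (2.1) and $a\le3w$, we have $\bar Kw^q\le(1-c)(a+C)w^q$, with constants depending on the environment. So a bound $z_r\le z^*e^{C(t-r)}w^q$ implies the same bound with $(1-c)z^*$ in place of $z^*$. Hence $z=0$. ∎

We apply this also to slopes. For fixed $\sigma$ and $v_*$, the maps $v\mapsto v'$ and $v\mapsto v'_*$ have derivatives of norm $j_+$ and $j_-$, where $j_\pm=\frac12\|I\pm\sigma\otimes u\|_{\rm op}$. Observe that $j_\pm<1$ whenever $\sigma\notin\{u,-u\}$. Set
$$K^\circ g(v)=2\int\{j_+g(v')+j_-g(v'_*)\}B(v-v_*,d\sigma)\rho(dv_*),\qquad Sf(v)=2\kappa\int\sup_\sigma|\Delta f|\,\rho(dv_*).$$
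Write $Lf(y)-Lf(v)$ as the integral of the difference of the two functions $\Delta f$ against $B(v-v_*,\cdot)$, plus an integral against $B(y-v_*,\cdot)-B(v-v_*,\cdot)$. Solve for the term $-a(v)(f(y)-f(v))$ by Duhamel's formula, divide by $|y-v|$ and let $y\to v$. By (1.1) and Fatou's lemma, $Df_s$ is a subsolution for $(K^\circ,Sf)$. The same splitting gives
$$D_v\Gamma f\le|v-v_*|\sup_\sigma\{Df(v')+Df(v'_*)+Df(v)\}+\kappa\sup_\sigma|\Delta f|. \tag{3.3}$$

*Proof of Proposition 3.1.* We have $\omega_s\le(t-s)^{-\varepsilon}m_{3-\varepsilon}(\rho_s)$. Interpolating between $m_2=2$ and $m_3$ gives the last assertion. Note also that $\Psi\ge w/2$, so $\omega\ge1/2$.

*Step 1.* We claim that $\varepsilon$ can be chosen so that
$$(K^\circ-a)\Psi\le-cw\Psi+C\omega,\qquad\varepsilon\le c/2. \tag{3.4}$$
The function $\Psi$ increases with $w$. Multiplying $w$ by $y$ multiplies $\Psi$ by at most $\chi(y)=y^2\vee y^{2-\varepsilon}$. Put $x=(1+u\cdot\sigma)/2$. If $|v|\ge2/\eta$ and $|v_*|\le\eta|v|$, then
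$$w(v')\le(\sqrt x+3\eta)w,\qquad w(v'_*)\le(\sqrt{1-x}+3\eta)w .$$
As $\eta,\varepsilon\to0$,
$$\int\{j_+\chi(\sqrt x+3\eta)+j_-\chi(\sqrt{1-x}+3\eta)\}B(u,d\sigma)\to\int\{j_+x+j_-(1-x)\}B(u,d\sigma)<1 .$$
Fix a small $\eta$. For $|v|\ge2/\eta$, the set $\{|v_*|\le\eta|v|\}$ has $\rho$-measure at least $3/4$. It therefore contributes at most $-cw\Psi$ to $(K^\circ-a)\Psi$, with $c$ independent of small $\varepsilon$. For all other pairs $(v,v_*)$ we have $w\le Cw_*$, so these contribute at most $C\omega$. Finally, $w\Psi\le C\omega$ when $|v|<2/\eta$. This proves (3.4).

*Step 2.* Let $\Lambda_s=1\vee\sup_{s\le r\le t}\sup_v|F_r|/w^2$, which is finite. Fix $s$. Since $\Delta$ annihilates constants, $Sf_r\le C\Lambda_sw^2\le C\Lambda_sw\Psi_r$ for $r\in[s,t]$. Also $-\partial_r\Psi_r\ge-\varepsilon w\Psi_r$. By (3.4), Lemma 3.3 applies to $Df_r$ with
$$\Phi_r=C_1\Lambda_s\exp\Big\{C_2\int_r^t\omega\Big\}\Psi_r$$
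for suitable constants $C_1,C_2$. Hence $DF_s\le C\Lambda_s\Psi_s$. By (3.3) and symmetry, the slope of $\Gamma F_s$ in either variable is at most
$$C\Lambda_s\max\{w\Psi_s(v),\,w_*\Psi_s(v_*)\}. \tag{3.5}$$

*Step 3.* We have
$$-\partial_sF_s(v)=2\int\{\Gamma F_s(v,v_*)-\Gamma F_s(0,v_*)\}\rho_s(dv_*). \tag{3.6}$$
Split the integral according as $|v_*|\le w(v)$ or not, and mark the corresponding parts of $K$ and $a$ by $<$ and $>$. By (3.5), the part with $|v_*|>w$ is at most $C\Lambda_sw\omega_s$ in modulus. Moreover
$$\int_{|v_*|\le w}|\Gamma F_s(0,v_*)|\rho_s(dv_*)\le C\Lambda_s\int_{|v_*|\le w}w_*^3\,\rho_s(dv_*)\le C\Lambda_sw,$$
and $a^>\le4/w$. So $|F|$ is a subsolution for $(\bar K^<,C\Lambda w\omega)$. Conservation of energy gives
$$(\bar K^<-a)w^2\le4\int_{|v_*|\le w}|v-v_*|w_*^2\,\rho(dv_*)\le Cw .$$
Apply Lemma 3.3 with $\Phi_s=e^{C(t-s)}\big(2+C\int_s^t\Lambda_r\omega_r\,dr\big)w^2$ to get
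$$\Lambda_s\le C+C\int_s^t\Lambda_r\omega_r\,dr .$$
By Gronwall's lemma, $\Lambda_s\le C$. The remaining bounds follow from Step 2 and (3.5). ∎

*Proof of Proposition 3.2.* Take $[f]_3=1$ and $t=s+1$. We have $(\bar K-a)w^2\le Cw$ and, by (2.1), $(\bar K-a)w^3\le-cw^4+C$. Since $2(r-s)w^3\le c(r-s)^2w^4+w^2/c$, the function
$$\Phi_r=e^{C(t-r)}\{(r-s)^2w^3+w^2\}$$
satisfies $-\partial_r\Phi\ge(\bar K-a)\Phi$ for large $C$. By Lemma 3.3, $|f_r|\le\Phi_r$. Then $Sf_r\le C\Phi_r$, and a second application gives $Df_r\le e^{C(t-r)}\Phi_r$. Now take $r=s$. ∎

## 4. Proof of Theorem 1.4

Let $0<s<t\le1$. By (1.2), Proposition 3.1 applies to $\rho_r=(\phi_r\mu+\phi_r\nu)/2$ on $[s,t]$. Then (3.2) gives $W(\phi_t\mu,\phi_t\nu)\le CW(\phi_s\mu,\phi_s\nu)$. Letting $s\to0$, we obtain
$$W(\phi_t\mu,\phi_t\nu)\le CW(\mu,\nu),\qquad t\le1. \tag{4.1}$$

For large times we need two facts about the Maxwellian $\gamma\in\mathcal S$. Stronger versions are known for special kernels, but we need them under (1.1) alone. Write $E^\gamma_t$ for $E_{0t}$ in the constant environment $\gamma$. Write $\Pi$ for the projection in $L^2(\gamma)$ onto the span of $1,v_1,\dots,v_d,|v|^2$.

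**Proposition 4.1.** *As $t\to\infty$, $\ \sup_{\mu\in\mathcal S}\langle w^3,|\phi_t\mu-\gamma|\rangle\to0$.*

**Proposition 4.2.** *As $t\to\infty$, $\ \sup_{[f]_2\le1}[E^\gamma_tf-\Pi f]_3\to0$.*

These imply the theorem. Given $\eta>0$, use Proposition 4.2 to choose $T$, and then Proposition 4.1 and (3.1) to choose $s_0\ge1$, so that
$$[E_{s+1,s+1+T}f-\Pi f]_3\le\eta$$
for all $s\ge s_0$, all $[f]_2\le1$ and all $\mu,\nu\in\mathcal S$. The function $\Pi f$ has the same integral against every element of $\mathcal S$. So, by (3.2) and Proposition 3.2,
$$W(\phi_{s+1+T}\mu,\phi_{s+1+T}\nu)\le C\eta\,W(\phi_s\mu,\phi_s\nu),$$
with $C$ independent of $\eta$. Take $C\eta=1/2$, iterate, and use (4.1) for the remaining bounded time intervals.

Write $Q^+$ for the gain part of $Q$, in which $\Delta f$ is replaced by $f(v')+f(v'_*)$.

*Proof of Proposition 4.1.* Put $\mu_t=\phi_t\mu$. For $t\ge1$ all moments are bounded uniformly in $\mu$, so $a_{\mu_t}\ge c$ by Hölder's inequality. In the environment $(\mu_t)$,
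$$\mu_t=e^{-A_{1t}}\mu_1+\int_1^te^{-A_{st}}Q^+(\mu_s,\mu_s)\,ds. \tag{4.2}$$
Substitute this formula into one argument of $Q^+$ and use Lemma A.1. For Borel sets $U$ of Lebesgue measure $|U|$, we obtain
$$\mu_t(U)\le C|U|^\vartheta+Cte^{-ct}. \tag{4.3}$$
Fix $\eta>0$. By (4.3) and the moment bounds, there is a $K$ such that, for all large $t$ and all $\mu$, the measure $\mu_t$ lies within $\eta$ of a density $0\le g\le K1_{|v|\le K}$, in the norm $\langle w,|\cdot|\rangle$.

Bouchut and Desvillettes [4] show that, if the angular kernel is square integrable on the sphere, then
$$\|Q^+(g,g)\|_{\dot H^{(d-1)/2}}\le C\|wg\|_{L^2}^2 .$$
Apply this to a truncation of $b$. We see that, for large $t$, the measure $Q^+(\mu_t,\mu_t)$ lies within $C\eta$ of a fixed compact subset of $L^1$. The multipliers $e^{-A_{st}}$ have supremum and Lipschitz norm at most $Ce^{-c(t-s)/2}$. So, by (4.2), $\mu_t$ also lies within $C\eta$ of a fixed compact subset of $L^1$, for all large $t$ and all $\mu$.

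Let $\mathcal A$ be the set of total variation limits of sequences $\phi_{t_i}\mu^i$, with $\mu^i\in\mathcal S$ and $t_i\to\infty$. Every such sequence has a convergent subsequence, and $\mathcal A$ is compact in $L^1$. By the moment bounds, convergence holds with any polynomial weight. Hence $\mathcal A\subseteq\mathcal S$ and, by (4.1), $\phi_1\mathcal A=\mathcal A$. It remains to show that $\mathcal A=\{\gamma\}$.

By (4.3), $\mathcal A$ is bounded in $L^q$ for some $q>1$. So the entropy $H(g)=\int g\log g$ is finite and continuous on $\mathcal A$. Let $\phi_1\nu$, with $\nu\in\mathcal A$, maximize it. By the $H$-theorem [15], the entropy dissipation of $g=\phi_s\nu$ vanishes for almost every $s\le1$. Thus $g(v')g(v'_*)=g(v)g(v_*)$ almost everywhere on $\{b(u\cdot\sigma)>0\}$. By Lemma A.2 this holds almost everywhere, which forces $g=\gamma$ [15]. So $\gamma$ maximizes $H$ on $\mathcal A$. It is also the unique minimizer of $H$ on $\mathcal S$, so $\mathcal A=\{\gamma\}$. ∎

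*Proof of Proposition 4.2.* On functions of polynomial growth,
$$\langle gL_\gamma g,\gamma\rangle=-\tfrac12\int(\Delta g)^2B(v-v_*,d\sigma)\gamma(dv)\gamma(dv_*),$$
and $L_\gamma$ is symmetric in $L^2(\gamma)$. Its Friedrichs extension generates a semigroup which agrees with $E^\gamma_t$. By Lemma A.2 and the classical description of collision invariants [15], the kernel of this extension is the range of $\Pi$. The spectral theorem gives $g_t:=E^\gamma_tf-\Pi f\to0$ in $L^2(\gamma)$. The convergence is uniform over $[f]_2\le1$, because this set is relatively compact in $L^2(\gamma)$.

Write $|z|_3=\operatorname{ess\,sup}|z|/w^3$. We claim that there are finitely many $\psi_i\in C_c^\infty$ such that
$$|K_\gamma z|\le a_\gamma w^3\Big\{(1-c)|z|_3+\max_i\Big|\int\psi_iz\,dv\Big|\Big\}. \tag{4.4}$$
For large $|v|$ this follows from (2.1). The measure $K_\gamma(v,\cdot)$ is absolutely continuous, by formula (A.1) below. It is the translate by $v$ of the kernel at $0$ for a translated Gaussian, so it depends continuously on $v$ in $L^1(w^3dv)$. For $v$ in a ball, these kernels therefore form a compact set. Approximating them by finitely many test functions proves (4.4).

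By translation invariance, the partial derivatives of $g_t$ in $v$ satisfy
$$\partial_t(\partial_jg)=L_\gamma(\partial_jg)+L_{\partial_j\gamma}g,\qquad|L_{\partial_j\gamma}g|\le Ca_\gamma w^3|g|_3 .$$
Take first $z=g$ and then $z=\partial_jg$, and let $U(t)$ be the supremum of $|z_t|_3$ over $[f]_2\le1$. In the second case integrate by parts in (4.4). Duhamel's formula gives
$$\frac{|z_t|}{w^3}\le e^{-a_\gamma t}U(0)+\int_0^ta_\gamma e^{-a_\gamma(t-s)}\{(1-c)U(s)+e(s)\}\,ds,$$
where $e$ is bounded and tends to $0$. In the second case this property of $e$ uses the conclusion of the first. Since $U$ is locally bounded and $a_\gamma\ge c$, we deduce that $U$ is bounded and that $\limsup U\le(1-c)\limsup U$. So $U(t)\to0$. ∎

## 5. Proof of Theorem 1.1

The main step is a maximal inequality on a unit time interval. Recall $h$ and $J$ from Section 2.

**Proposition 5.1.** *Let $p>2$ and $k\in\mathbb N$. For possibly random initial data,*
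$$\Big\|\sup_{t\le1}W(\mu^N_t,\phi_t\mu_0^N)\Big\|_k\le Cn^{-\beta}(1+\|J\|_k).$$

*Proof. Step 1: control of the environment.* Set $y_s=s\,m_3(\mu^N_s)$ and $Z_t=\int_0^ts\langle w^3,dM_s\rangle$. By (2.2) and $m_4\ge m_3^2/2$,
$$dy_s\le dZ_s+s^{-1}(Cy_s-cy_s^2)\,ds .$$
Consider the event $\Omega_0=\{\sup_{t\le1}|Z_t|\le1\}$. On $\Omega_0$, the continuous process $y-Z$ starts from $0$ and cannot increase while above $1+C/c$. So $y\le2+C/c$ on $[0,1]$.

Since $h(x)\ge x$ and $R\le C\sqrt N$, the quadratic variation of $Z$ satisfies
$$[Z]_1\le CN^{-2}\sum s^2R^6\le CN^{-1+(4-p)^+/2}J\le CN^{-\beta}J .$$
The Burkholder–Davis–Gundy inequality gives $\mathbb P(\Omega_0^c)^{1/k}\le CN^{-\beta}\|J\|_k$. As $W\le4$, we may now work on $\Omega_0$. There, Proposition 3.1 applies to $\rho_s=(\mu_s^N+\phi_s\mu_0^N)/2$, with a nonrandom constant.

*Step 2: decomposition by level.* Let $M^R_t$ be the compensated sum of the measures
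$$N^{-1}h(sR)(\delta_{v'}+\delta_{v_*'}-\delta_v-\delta_{v_*})$$
over collisions of level $R$ at times $s\le t$. It has total mass zero and is supported in the ball of radius $R$. Put $\psi_R(s)=1/h(sR)$. For $[f]_2\le1$ and $t\le1$, formula (3.2) reads
$$\langle f,\mu^N_t-\phi_t\mu_0^N\rangle=\sum_RI_R,\qquad I_R=\int_0^t\psi_R(s)\langle f_s,dM^R_s\rangle .$$
Set $R_0=n^{1/(p+d)}$ if $p<p_*$, and $R_0=\infty$ otherwise. Since $|f_s-f_s(0)|\le Cw^2$,
$$\sum_{R>R_0}|I_R|\le CR_0^{2-p}(J+\bar J)\le Cn^{-\beta}(J+\bar J). \tag{5.1}$$

The integrand $f_s$ is anticipating, so for $R\le R_0$ we integrate by parts:
$$I_R=\psi_R(t)\langle f,M^R_t\rangle-\int_0^t\langle\psi_R'f_s-\psi_RL_sf_s,M^R_s\rangle\,ds .$$
Let $Y_R$ be the supremum of $\langle g,M_s^R\rangle$ over $s\le1$ and $1$-Lipschitz functions $g$. By Proposition 3.1,
$$|I_R|\le CY_R\Big\{R^2\psi_R(t)+\int_0^t\frac{R^2(|\psi_R'|+R\psi_R)}{(1+(t-s)R)^{\varepsilon}}\,ds+\int_0^t\psi_R\,\omega_s\,ds\Big\}.$$
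If $Rt\le1$, each term in braces is at most $CR^2(Rt)^\theta$. Suppose $Rt>1$. The integral of $|\psi_R'|+R\psi_R$ is at most $C$ over $(0,\infty)$, and at most $C(Rt)^{-1}$ over $(t/2,\infty)$. So each term is at most $CR^2(Rt)^{-\varepsilon}$. The sum of $(Rt)^\theta\wedge(Rt)^{-\varepsilon}$ over dyadic $R$ is bounded uniformly in $t$. Hence
$$\sum_{R\le R_0}|I_R|\le C\max_{R\le R_0}R^2Y_R. \tag{5.2}$$
The right-hand side depends neither on $f$ nor on $t$. Having a maximum here, rather than a sum, is what avoids a logarithmic loss at $p=p_*$.

*Step 3: smoothing.* We use the Fourier argument of Bobkov and Ledoux [3]. Put $\ell_R=(R^p/n)^{1/d}$ and define a Hilbert seminorm on signed measures by
$$|\chi|_R^2=\sum_{\xi\in\mathbb Z^d\setminus\{0\}}|\xi|^{-2}e^{-2\ell_R^2|\xi|^2}\big|\langle e^{i\xi\cdot v/R},\chi\rangle\big|^2 .$$
If $\chi$ has total mass zero and is supported in the ball of radius $R$, and $g$ is $1$-Lipschitz, then
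$$\langle g,\chi\rangle\le CR\big(\ell_R\|\chi\|+|\chi|_R\big).$$
To see this, extend $g(R\,\cdot)/R$ from the unit ball to a periodic function with bounded Lipschitz constant. Smooth it with a Gaussian kernel at scale $\ell_R$, at a uniform cost $C\ell_R$. Then use Parseval's identity for the gradient, and Cauchy–Schwarz.

For a point mass, $|\delta_v|_R^2\le C\ell_R^{2-d}$ if $d\ge3$, and $|\delta_v|_R^2\le C\log N$ if $d=2$. In either case, for $R\le R_0$,
$$N^{-1}|\delta_v|^2_R\le C\ell_R^2R^{-p},\qquad R^3\ell_R=R^p\cdot R^{3-p+p/d}n^{-1/d}\le R^pn^{-\beta}. \tag{5.3}$$
Consider the martingale $\mathbf M=(R^3M^R)_{R\le R_0}$ in the direct sum of these Hilbert spaces. By (5.3) and $h\le h^2$,
$$\max_{R\le R_0}R^2Y_R\le Cn^{-\beta}(J+\bar J)+C\sup_{s\le1}|\mathbf M_s| .$$
Also by (5.3), its quadratic variation at time $1$ is at most $Cn^{-2\beta}J$. The Burkholder–Davis–Gundy inequality in Hilbert space gives
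$$\Big\|\sup_{s\le1}|\mathbf M_s|\Big\|_k\le Cn^{-\beta}\|J^{1/2}\|_k .$$
Together with (5.1) and (5.2), this proves the proposition. ∎

We now deduce Theorem 1.1. Set $\xi_j=\sup_{t\le1}W(\mu^N_{j+t},\phi_t\mu_j^N)$. Propositions 2.1 and 5.1, with $k=1$, give $\mathbb E\xi_0\le C\lambda n^{-\beta}$. For $j\ge1$, all moments of $\mu^N_j$ are bounded in expectation, by (2.3) with $p=2$. So the same propositions, with $p=6\ge p_*$, give $\|\xi_j\|_k\le C_kn^{-1/d}$.

Compare $\mu_t^N$ successively with $\phi_{t-j}\mu^N_j$, for $j=\lfloor t\rfloor,\dots,0$. By Theorem 1.4,
$$W(\mu^N_t,\phi_t\mu_0)\le Ce^{-ct}W(\mu_0^N,\mu_0)+C\sum_{0\le j\le t}e^{-c(t-j)}\xi_j. \tag{5.4}$$
This gives (1.3). It also gives (1.4), because $\mathbb E\max_{1\le j\le T}\xi_j\le C_kT^{1/k}n^{-1/d}$. For two Kac processes, compare each with $\phi_t\mu_0^{N'}$. ∎

The same proof shows that, if $\langle|v|^{13k},\mu_0^N\rangle$ is bounded, then (1.3) and (1.4) hold in $L^k(\mathbb P)$, with $\beta=1/d$.

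## 6. Proof of Theorem 1.2

We place particles on a lattice at high speed, and wait until a fixed fraction of each atom has been scattered. Let $\eta\in(0,1/8]$ be small, to be chosen below. Let $R_1$ be a large constant times $\eta^{-d}$, and suppose $R_1\le R\le N^{1/(p+d)}$. Set
$$\ell=R^{1+p/d}N^{-1/d}\le1,\qquad t=\eta/R .$$
Let $Z$ be the set of points of $\ell\mathbb Z^d$ within distance $\eta R$ of $\pm Re_1$. Then $m=|Z|/N$ is comparable to $\eta^dR^{-p}$.

Put one particle at each point of $Z$. These have total momentum zero and, for small $\eta$, carry at most half of the energy. Put the others in equal numbers at two points $\pm y$, with one at the origin if necessary. We can choose $|y|\le2$ so that the resulting measure $\mu_0$ lies in $\mathcal S_N$. Its $p$th moment is bounded.

Write $\mu_s=\phi_s\mu_0=\mu_s^0+\mu_s^+$, where $\mu_s^0=e^{-A_{0s}}\mu_0$ and $0\le\mu_s^+\le\int_0^sQ^+(\mu_r,\mu_r)\,dr$. On $Z$ we have $R\le a_{\mu_s}\le3R$, so
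$$e^{-3\eta}/N\le\mu_t^0(\{z\})\le e^{-\eta}/N,\qquad z\in Z. \tag{6.1}$$
Let $U$ be the set of points within distance $2\eta R$ of $\pm Re_1$. We claim that, for small $\eta$,
$$\mu_t^+(U)\le\eta m/4. \tag{6.2}$$
In proving this we use constants $C$ which do not depend on $\eta$.

By (2.2), for $s\le t$,
$$m_{p+1}(\mu_s)\le Cm_{p+1}(\mu_0)\le CmR^{p+1}.$$
Hence $\|\mu_s^+\|\le C\eta$ and $\langle w^p,\mu_s^+\rangle\le C\eta mR^p$. A collision can send a particle into $U$ only if the faster partner $v$ has $|v|\ge R/2$. There are three cases.

- Collisions with $v$ drawn from $\mu_s^+$ occur at rate at most $C\langle w1_{|v|\ge R/2},\mu_s^+\rangle\le C\eta mR$.
- Collisions with $v$ drawn from $\mu^0_s|_Z$, and $v_*$ from $\mu_s^+$ or $\mu_s^0|_Z$, occur at rate at most $CmR(\eta+m)$.
- In the remaining collisions, $v\in Z$ and $|v_*|\le2$. They occur at rate at most $CmR$, and reach $U$ only if $|u\cdot\sigma|\ge1-C\eta$. The probability of this tends to $0$ with $\eta$.

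Integrating over $s\le t$ gives (6.2). We now fix $\eta$.

Let $\nu\in\mathcal S_N$ and $z\in Z$. If $\nu$ has no atom within distance $\ell/4$ of $z$, put
$$g_z(v)=(\ell/4-|v-z|)^+ .$$
Otherwise put
$$g_z(v)=-\min\{\ell/4,(\ell/2-|v-z|)^+\}.$$
Every atom of $\nu$ has mass at least $1/N$. So, in either case, (6.1) gives
$$\langle g_z,\mu_t-\nu\rangle\ge\frac\ell4\Big\{\frac\eta{2N}-\mu_t^+\big(\{|v-z|<\ell/2\}\big)\Big\}.$$
The balls appearing here are disjoint subsets of $U$, and $f=R^2\sum_zg_z$ satisfies $[f]_2\le C$. By (6.2),
$$W(\nu,\mu_t)\ge cR^2\ell m\ge cR^{3-p+p/d}N^{-1/d}.$$
Take $R=N^{1/(p+d)}$ if $p<p_*$, and $R=R_1$ otherwise. ∎

## 7. Proof of Theorem 1.3

The idea is that the energy of a very fast particle passes through many collisions before it reaches moderate speeds, and on the way its initial velocity is forgotten.

**Proposition 7.1.** *There is a $\zeta(B,d)\in(0,1)$ such that, for $t\in(0,1]$ and all $\mu,\nu\in\mathcal S$ having finite moments of all orders,*
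$$W(\phi_t\mu,\phi_t\nu)\le C(B,d,t)\,\langle w^{2-\zeta},|\mu-\nu|\rangle .$$

We deduce the theorem first. Put $s=\frac\tau2n^{-1/(2d+6)}$. For $t\ge\tau$,
$$W(\mu_t^N,\phi_t\mu_0)\le W(\mu^N_t,\phi_{t-s}\mu^N_s)+W(\phi_{t-s}\mu_s^N,\phi_{t-s}\phi_s\mu_0^N)+Ce^{-ct}W(\mu_0^N,\mu_0).$$
For the first term apply Theorem 1.1 conditionally at time $s$, with $p=3$. By (2.3), the expected value of $\lambda n^{-\beta}$ is then at most $Cs^{-1}n^{-1/(d+3)}$.

For the second term use Proposition 7.1 at time $\tau/2$, Theorem 1.4 and Hölder's inequality. These give the bound $C(\tau)e^{-ct}\|\mu^N_s-\phi_s\mu_0^N\|^{\zeta/2}$. The collision rate per particle, averaged over the particles, is bounded, so $\mathbb E\|\mu^N_s-\phi_s\mu_0^N\|\le Cs$. Both errors are negative powers of $N$, as required.

To prove the proposition, define a Markov kernel on $\mathbb R^d\setminus\{0\}$ by
$$PG(v)=|v|^{-2}\int\{|v'|^2G(v')+|v'_*|^2G(v'_*)\}B(u,d\sigma),\qquad\text{with }v_*=0 .$$
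It commutes with dilations and orthogonal maps. Each step multiplies the speed by an independent copy of a random variable $X\in(0,1)$. This variable has a density, and $\mathbb EX^{-2}=2$.

**Lemma 7.2.** *For every sufficiently small $\eta>0$ there are $\zeta>0$ and $C<\infty$ with the following property. If $|G|\le1$ and $|PG-G|\le w^{-\eta}$, then $|G-G_\infty|\le Cw^{-\zeta}$ for some constant $G_\infty$.*

*Proof.* By Lemma A.1, $P^2(v,\cdot)$ is absolutely continuous. In the coordinates $y=\log|v|$ and $u=v/|v|$, its density has the form $k(y-y',u\cdot u')$. Let $k_1\ne0$ be a bounded, compactly supported minorant of the same form. The composition $k_2$ of $k_1$ with itself is continuous, and
$$\int k_2(y,1)\,dy=\int\Big(\int k_1(y,u\cdot u')\,dy\Big)^2du'>0 .$$
So $k_2$ is bounded below for $y-y'$ in some interval and $u'$ close to $u$. Some power of $k_2$ is then bounded below for $y-y'$ in some interval and all $u,u'$. Thus, for some $j$ and $c\in(0,1)$,
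$$P^j=cP_0+(1-c)P_1 .$$
Here $P_0$ and $P_1$ are Markov kernels with the same symmetries as $P$, and $P_0G$ is radial for every $G$.

We have $P^jw^{-\eta}\le(\mathbb EX^{-\eta})^jw^{-\eta}$. In the same way, $(1-c)P_1w^{-\eta}\le(1-c/2)w^{-\eta}$ for small $\eta$. Iterating the identity $G=cP_0G+(1-c)P_1G+O(w^{-\eta})$, we obtain
$$G=c\sum_{i\ge0}(1-c)^iP_1^iP_0G+O(w^{-\eta}).$$
The sum is a radial function. So it suffices to treat the average $g(y)$ of $G$ over the sphere of radius $e^y$.

On $[0,\infty)$, the function $g$ satisfies a renewal equation $g=g*\pi+z$. Here $\pi$ is the law of $-\log X$, and $|z(y)|\le Ce^{-\eta y}$. The law $\pi$ has a density and an exponential moment. By Stone's decomposition [2, Theorem VII.2.10], its renewal measure is the sum of a finite measure with exponential tail and a measure whose density is bounded and converges exponentially fast. Hence $|g(y)-G_\infty|\le Ce^{-\zeta y}$. ∎

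*Proof of Proposition 7.1.* Constants may now depend on $t$. Take $[f]_2\le1$ and $\rho_s=(\phi_s\mu+\phi_s\nu)/2$, and use the notation of Proposition 3.1. The functions $G_s=F_s/w^2$ are uniformly bounded. By (3.5) and $\Gamma F_s(0,0)=0$,
$$|\Gamma F_s(v,v_*)-\Gamma F_s(0,v_*)-\Gamma F_s(v,0)|\le C(|v|\wedge|v_*|)\max\{w\Psi_s(v),w_*\Psi_s(v_*)\}.$$
Also $\Gamma F_s(v,0)=|v|^3(PG_s-G_s)+O(|v|)$. So (3.6) gives, for $s\le t/2$,
$$\big|\partial_sG_s+2|v|(PG_s-G_s)\big|\le C\big(w^{1-\varepsilon}+s^{\varepsilon-1}/w\big). \tag{7.1}$$

We first show that $G_s$ is Hölder continuous at $s=0$, uniformly in $v$. Let $V$ be the jump process with generator $2|v|(P-I)$, started from $v$. For $R\ge1$, let $T_R$ be the first time at which $|V|\le R$. The expected number of steps in each dyadic shell is bounded, so
$$\mathbb ET_R\le C/R,\qquad\mathbb E\int_0^{T_R}|V_r|^{1-\varepsilon}dr\le CR^{-\varepsilon}.$$
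Put $T=T_R\wedge(t/4)$. By Dynkin's formula and (7.1), for $0\le s\le t/4$,
$$G_s(v)=\mathbb E\,G_{s+T}(V_T)+O(R^{-\varepsilon}).$$
For $|y|\le R$, (7.1) also gives $|G_{s+r}(y)-G_r(y)|\le C(Rs+s^\varepsilon)$. Since $\mathbb P(T_R>t/4)\le C/R$, we deduce that
$$|G_s(v)-G_0(v)|\le C(R^{-\varepsilon}+Rs+s^\varepsilon).$$
Choosing $R=s^{-1/2}$, we get $|G_s-G_0|\le Cs^{\varepsilon/2}$.

Now average (7.1) over $0\le s\le w^{-1/2}t/4$. This gives $|PG_0-G_0|\le Cw^{-\varepsilon/4}$. By Lemma 7.2, $F_0=G_\infty w^2+O(w^{2-\zeta})$. Since $\langle w^2,\mu-\nu\rangle=0$, the proposition follows from (3.2). ∎

## 8. Spatially homogeneous Boltzmann equation: relation to earlier work

Sznitman [14] proved convergence of the hard-sphere Kac process to the Boltzmann equation. Mischler and Mouhot [11] obtained an estimate uniform in time, with a logarithmic rate. Norris [13] proved pathwise estimates in probability on bounded time intervals, with constants depending on the length of the interval. His exponent is unspecified for $p>2$, and is $1/d$ for $p>8$, with rate $N^{-1/2}\log N$ when $d=2$. Liu, Xu and Zhang [8] treat the quadratic Wasserstein distance on bounded time intervals, assuming an exponential moment.

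The closest results are those of Heydecker [6], for the isotropic kernel. For $d\ge3$ he bounds $\sup_t\|W(\mu_t^N,\phi_t\mu_0)\|_2$ by
$$C\big(N^{\epsilon-1/d}+W(\mu_0^N,\mu_0)^\zeta\big)$$
for some $\zeta>0$, assuming moments of an order depending on $\epsilon$. With a supremum over $[0,T]$ inside the $L^k$ norm, his rate is $(1+T)^{1/k}N^{\epsilon-k'/(2d)}$, where $k'$ is conjugate to $k\ge2$. For general $p>2$ he obtains an unspecified power of $N$. Theorem 1.1 removes the loss $\epsilon$, makes the dependence on the initial distance linear and decaying, and gives the optimal exponent for each $p$. He also shows that a factor growing with $T$, as in (1.4), cannot be omitted.

For the limit equation, uniqueness with finite energy is due to Mischler and Wennberg [12]. Lu and Mouhot [9, 10] prove stability in weighted total variation, with a modulus depending on the tail of the initial energy. Heydecker [6] proves Hölder continuity in $W$, uniformly in time, under a moment bound of order greater than two. Theorem 1.4 gives a Lipschitz bound with no such condition.

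Several ideas used above come from this literature. The operators $E_{st}$ and formula (3.2) are from [13]. The use of stability of the flow to control errors over long times, as in (5.4), follows [11] and [6]. Smoothing by iterated gain terms goes back to [12] and [1]. It is used in [10] to prove exponential convergence to equilibrium when $d\ge3$ and $b$ is bounded above and below. The exponent $\beta(p)$ appears in [13, Proposition 9.2] as the rate for independent samples, following Fournier and Guillin [5]. The bound given there has an extra logarithm at $p=p_*$.

## Appendix

By (1.1), the derivatives of $B(u,\cdot)$ along the infinitesimal rotations are finite measures. So $B(u,\cdot)$ has a density of bounded variation on the sphere. By symmetry this density has the form $b(u\cdot\sigma)$, and by the Sobolev embedding it lies in $L^q(S^{d-1})$ for some $q>1$.

If $\sigma$ is uniformly distributed, then
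$$v'=v_*+((v-v_*)\cdot e)\,e,\qquad e=\frac{u+\sigma}{|u+\sigma|}, \tag{A.1}$$
and $e$ has the bounded density $2^{d-1}(u\cdot e)_+^{d-2}$ with respect to the uniform distribution. Replacing $\sigma$ by $-\sigma$ gives the same formula for $v_*'$.

**Lemma A.1.** *There is a $\vartheta>0$ such that, for all $x,y,z\in\mathbb R^d$ and all Borel sets $U$,*
$$Q^+(Q^+(\delta_x,\delta_y),\delta_z)(U)\le C\big(w(x)+w(y)+w(z)\big)^2|U|^\vartheta .$$

*Proof.* Assume $x\ne y$, and let $\sigma_1,\sigma_2$ be independent and uniform. Put
$$V=\tfrac12(x+y)+\tfrac12|x-y|\sigma_1,\qquad V'=\tfrac12(V+z)+\tfrac12|V-z|\sigma_2 .$$
By Hölder's inequality, the left-hand side is at most
$$C|x-y|(|x|+|y|+|z|)\,\mathbb P(V'\in U)^{1-1/q}.$$
Let $U_e=\{r\in\mathbb R:z+re\in U\}$. Polar coordinates give $\int|U_e|^d\,de\le C|U|$. For Borel sets $I\subseteq\mathbb R$ we have $\mathbb P(\sigma_1\cdot e\in I)\le C|I|^{1/2}$. So, by (A.1),
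$$\mathbb P(V'\in U)\le C\int\mathbb P\big((V-z)\cdot e\in U_e\big)\,de\le C|x-y|^{-1/2}|U|^{1/(2d)} .$$
Take $\vartheta=(1-1/q)/(2d)$. ∎

**Lemma A.2.** *Suppose that $\Delta g=0$, or that $g(v')g(v'_*)=g(v)g(v_*)$, for almost all $(v,v_*,\sigma)$ with $b(u\cdot\sigma)>0$. Then the same identity holds for almost all $(v,v_*,\sigma)$.*

*Proof.* Fix a centre $x$ and a radius $r$. Let $G(u)$ be the arctangent of the sum, or of the product, of $g(x+ru)$ and $g(x-ru)$. For almost all $(x,r)$, the function $G$ is fixed by the Markov kernel $B$ on the sphere. By the Funk–Hecke formula, the eigenvalues of this kernel on nonconstant spherical harmonics are averages against $b$ of normalized zonal harmonics. These are less than $1$ almost everywhere, so the eigenvalues are less than $1$. Hence $G$ is almost everywhere constant. ∎
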